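# Square-root cancellation for lattice points in rotated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of integer points in a large dilate $\lambda D$ of a smooth domain $D\subset\mathbb R^n$ is close to its volume. For almost every orientation of $D$, the published error terms have exponent near $n-2+2/(n+1)$, and they require either convexity or $n\le7$.

We show that, for every smooth domain in dimension $n\ge4$ whose boundary avoids the origin, and for almost every rotation, the count differs from its average over all rotations by $O(\lambda^{n/2+\varepsilon})$. The error term is then $O(\lambda^{n-2-\nu}+\lambda^{n/2+\varepsilon})$, where $\nu$ is the least rank of a critical point of $|x|^2$ on the boundary. The first exponent is optimal whenever it exceeds $n/2$. The proof rests on the Rallis inner product formula and on Yomdin's quantitative Sard theorem.

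**Contents.** 1. Introduction. 2. Notations and preliminaries. 3. Theta series. 4. Spectrum of the boundary. 5. Rotational mean. 6. Square-root cancellation.

## 1. Introduction

**1.1.** Let $D\subset\mathbb R^n$ be a compact domain with $C^\infty$ boundary $\Sigma$, and assume $0\notin\Sigma$. For $\lambda\ge1$ and $\rho\in SO(n)$, set
$$N(\lambda,\rho)=\#(\mathbb Z^n\cap\lambda\rho D),\qquad R(\lambda,\rho)=N(\lambda,\rho)-\lambda^n\operatorname{vol}D .$$
If $D$ is convex with positive curvature, a classical theorem of Hlawka [Hla] gives $R=O(\lambda^{n-2+2/(n+1)})$. A flat piece of boundary with rational normal can make $R$ as large as $\lambda^{n-1}$. For a general domain, one therefore asks for the size of $R$ for almost every $\rho$.

**1.2.** This question goes back to Randol [Ran], who reached Hlawka's exponent for convex domains with analytic boundary. Colin de Verdière [CdV] reached it for generic smooth domains, convex or not, when $n\le7$. Varchenko [Var] removed these restrictions for the mean of $|R|$ over $SO(n)$ at fixed $\lambda$, which does not control a fixed rotation for all $\lambda$.

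Convex domains of finite type were treated by Iosevich, Sawyer and Seeger [ISS]. For these, Guo [Guo] lowered Hlawka's exponent by an amount of order $n^{-3}$. See [Schl] for a recent survey.

Much smaller exponents are known when more parameters are random. Schmidt [Schm] obtained $n/2+\varepsilon$ for star-shaped sets and almost every lattice. Kendall's method [Ken] gives $(n-1)/2$ in the mean square over translations.

**1.3.** Rotations alone cannot give such exponents for $R$, because the ball has a remainder of order $\lambda^{n-2}$. We show that for $n\ge4$ the whole obstruction lies in the explicit function
$$M(\lambda)=\int_{SO(n)}N(\lambda,\rho)\,d\rho ,$$
which is a weighted count of lattice points in balls.

Denote by $\nu$ the least rank of the Hessian of $|x|^2$, restricted to $\Sigma$, at its critical points. Thus $0\le\nu\le n-1$, and $\nu=n-1$ for an open dense set of domains.

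**Theorem.** *Let $n\ge4$ and $\varepsilon>0$.*

(i) *The function $\sup_{\lambda\ge1}\lambda^{-n/2-\varepsilon}|N(\lambda,\rho)-M(\lambda)|$ belongs to $L^2(SO(n))$.*

(ii) *For $\Lambda\ge1$, one has*
$$\frac1\Lambda\int_\Lambda^{2\Lambda}\!\!\int_{SO(n)}|N(\lambda,\rho)-M(\lambda)|^2\,d\rho\,d\lambda=O(\Lambda^{n-1+\varepsilon}).$$

(iii) *For almost every $\rho$, one has $R(\lambda,\rho)=O(\lambda^{n-2-\nu}+\lambda^{n/2+\varepsilon})$.*

(iv) *For each value of $\nu$ with $n-2-\nu>n/2$, there is a domain such that $R(\lambda,\rho)\ne o(\lambda^{n-2-\nu})$ for almost every $\rho$.*

In particular, the best exponent valid for almost every rotation of every smooth domain is $n-2$, up to $\varepsilon$ when $n=4$. Schmidt's exponent holds as soon as $\nu\ge n/2-2$. The exponent in (ii) is optimal (Remark 6.5.1). We do not treat $n\le3$, and we do not claim that $n/2$ is optimal in (i).

**1.4.** Let us describe the proof. Under dilations and rotations, $L^2(\mathbb R^n)$ decomposes according to a real frequency $t$ and the degree $\ell$ of a spherical harmonic. The $(t,\ell)$-component of $N-M$ is the product of a transform of $\Sigma$ and of a vector-valued Epstein zeta function $Z_\ell(n/2+it)$.

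A Lindelöf bound for $Z_\ell$ would give (i). We prove such a bound on average over intervals of length $1+|t|/\ell$ (Theorem 3.3.1). These intervals are long only when $\ell$ is small compared with $|t|$. Such frequencies come from points where $\Sigma$ is almost tangent to a sphere centered at the origin. By Yomdin's theorem, the radii of these spheres lie in few short intervals. The corresponding pieces of the transform of $\Sigma$ then vary slowly in $t$, and the averaged bound is enough.

**1.5.** Harmonic theta series have been used for the variance of lattice points on single spheres [BRS, Lut], and Epstein zeta functions for mean squares over the space of lattices [Kel]. We also use Gallagher's device [Gal], the Rademacher–Menshov argument as in [Schm], and the theta function method of Jarník [Jar].

**1.6.** Section 2 collects notations and elementary estimates. Section 3 proves the mean value theorem for $Z_\ell$, and Section 4 combines it with the geometry of $\Sigma$. Section 5 estimates $M$. The theorem is proved in Section 6.

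## 2. Notations and preliminaries

Throughout, $n\ge4$. Implied constants may depend on $n$, $D$ and $\varepsilon$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. We write $\hat x=x/|x|$.

### 2.1. Spherical harmonics

Let $S$ be the unit sphere. Both $S$ and $SO(n)$ carry their invariant probability measures. Set $(Y,Y')=\int_SYY'$ and $(\rho Y)(\xi)=Y(\rho^{-1}\xi)$.

Let $\mathcal H_\ell\subset L^2(S)$ be the space of spherical harmonics of degree $\ell$, of dimension $d_\ell$. Let $\Pi_\ell$ be the orthogonal projection onto it, and set $\Pi_{[L]}=\sum_{L\le\ell<2L}\Pi_\ell$.

For $\xi\in S$ there is a real unit vector $e_\ell(\xi)\in\mathcal H_\ell$ such that $Y(\xi)=d_\ell^{1/2}(Y,e_\ell(\xi))$ for $Y\in\mathcal H_\ell$. Set
$$v_{\ell,m}=\sum_{k\in\mathbb Z^n,\ |k|^2=m}e_\ell(\hat k).$$
For $Y,v\in\mathcal H_\ell$, the definition and Schur's relations give
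$$\sum_{|k|^2=m}Y(\rho^{-1}\hat k)=d_\ell^{1/2}(\rho Y,v_{\ell,m}),\qquad \int d_\ell\,|(\rho Y,v)|^2d\rho=\|Y\|^2\|v\|^2. \tag{2.1.1}$$
Functions of $\rho$ arising from different degrees are orthogonal.

For $L\ge1$, let $K_L=e^{\Delta/L^2}$ be the heat operator on $S$. Both $K_L$ and $1-K_L$ are bounded below on the range of $\Pi_{[L]}$. We use the standard bounds
$$\|K_Lf\|_\infty+L^{-1}\|\nabla K_Lf\|_\infty\ll L^{(n-1)/q}\|f\|_q,\qquad \|f-K_Lf\|_1\ll L^{-1}\|\nabla f\|_1. \tag{2.1.2}$$

### 2.2. The upper half plane

Write $z=x+iy$, and let $ds$ be hyperbolic length. Set
$$\operatorname{ht}(z)=\max_{\gamma\in SL_2(\mathbb Z)}\operatorname{Im}\gamma z=\max\Big(y,\ \max_{p\in\mathbb Z,\,q\ge1}\frac y{|qz-p|^2}\Big).$$
Let $\Gamma_\theta$ be the group generated by $z\mapsto z+2$ and $z\mapsto-1/z$. If $F$ is holomorphic and $y^\kappa|F|^2$ is $\Gamma_\theta$-invariant, denote by $\|F\|^2$ the integral of $y^{\kappa-2}|F|^2dx\,dy$ over a fundamental domain.

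**Lemma 2.2.1.** *Let $F$ be as above, with $\kappa\ge1$.*

(i) *For $y_0>0$, one has $\int_{y_0}^\infty\int_0^2y^{\kappa-2}|F|^2dx\,dy\ll(1+1/y_0)\|F\|^2$.*

(ii) *Let $C$ be an arc of length at most $1$ on a ray issuing from $0$, and let $z\in C$. Then $\int_Cy^\kappa|F|^2ds\ll\kappa^{1/2}\operatorname{ht}(z)\|F\|^2$.*

*Proof.* (i) An orbit has $O(1+1/y_0)$ points in the strip [Iw2, Lemma 2.10].

(ii) By the mean value inequality in the disc model, $y^\kappa|F|^2$ is at most $O(\kappa)$ times its integral over the ball of radius $\kappa^{-1/2}$ about the given point. Such a ball meets the ray in an arc of length $O(\kappa^{-1/2})$. Hence the integral over $C$ is at most $O(\kappa^{1/2})$ times the integral over the ball of radius $2$ about $z$. That ball contains $O(\operatorname{ht}z)$ points of each orbit. ∎

**Lemma 2.2.2.** *Let $0<\vartheta\le\pi/2$ and $U=1/\sin\vartheta$. Along the arc $z=e^{u+i\vartheta}$, $-1/U\le u\le\log U$, one has $ds=U\,du$ and*
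$$\int\operatorname{ht}(z)\,ds\ll U\log^2(2U).$$

*Proof.* For $U<4$ the arc stays in a fixed compact set. Let $U\ge4$. Then $x\ge3/4$, $y\le1$, $y\asymp x/U$ and $ds\asymp dx/y$. The points of height less than $2$ contribute $O(U\log U)$.

If $y/|qz-p|^2\ge2$, then $q^2y\le1/2$ and $|qx-p|\le1/2$. Hence $p\ge1$, $p\asymp qx$, $qy\asymp p/U$ and $pq\ll U$. The pair $(p,q)$ contributes at most a constant times
$$\int\frac{dx}{(qx-p)^2+(p/U)^2}\ll\frac U{pq}.$$
Summing over $pq\ll U$ gives the result. ∎

### 2.3. Smooth functions

Let $h=\log|x|$, considered as a function on $\Sigma$. For $0<\eta\le1$, set
$$E_\eta=h(\{|\nabla h|\le\eta\}).$$
Yomdin's theorem [Yom] concerns a $C^k$ function on a compact $d$-dimensional manifold. It says that the values taken where the gradient has norm at most $\eta$ can be covered by $O(\eta^{-d/k})$ intervals of length $\eta$. In our case this reads as follows.

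**Theorem 2.3.1** (Yomdin). *The set $E_\eta$ is covered by $O(\eta^{-\varepsilon})$ intervals of length $\eta$.*

**Lemma 2.3.2.** *One has $\int_{\{|\nabla h|\ge\eta\}}|\nabla^2h|\,|\nabla h|^{-2}\,dS\ll\eta^{-1-\varepsilon}$.*

*Proof.* Work in charts, and restrict a partial derivative $g$ of $h$ to a coordinate segment. It is enough to show
$$\int\frac{|g'|}{g^2+\eta^2}\ll\eta^{-1-\varepsilon}.$$
Cut the segment into intervals of length $\eta^\varepsilon$. On each of them, a Taylor polynomial $P$ of degree $O(1/\varepsilon)$ satisfies $|g-P|+|g'-P'|\ll\eta^2$. The integrand is then $\ll1+|P'|/(P^2+\eta^2)$. Its integral is $O(1/\eta)$, since $P$ has boundedly many intervals of monotonicity. ∎

## 3. Theta series

This section contains the arithmetic input. All estimates are uniform in $\ell\ge1$.

Since $v_{\ell,m}=0$ for odd $\ell$, we assume that $\ell$ is even. Write $v_m=v_{\ell,m}$ and $\kappa=\ell+n/2\ge4$, and set
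$$\Theta(z)=\sum_{m\ge1}m^{\ell/2}v_me^{\pi imz},\qquad F_Y=(Y,\Theta),\qquad Z_\ell(s)=\sum_{m\ge1}v_mm^{-s/2}.$$
The following facts are classical [Iw1, Chapter 10]. For $Y\in\mathcal H_\ell$, the function $F_Y(2z)$ is a cusp form of weight $\kappa$ and level $4$, and $\Theta(-1/z)=\pm(z/i)^\kappa\Theta(z)$. The series $Z_\ell$ converges for $\operatorname{Re}s>n$ and extends to an entire function of polynomial growth in vertical strips.

### 3.1. Petersson norms

Let $G$ be $SL_2$ if $n$ is even, and its metaplectic cover if $n$ is odd. Let $H$ be the orthogonal group of $|x|^2$ over $\mathbb Q$, and denote by $[G]$, $[H]$ the adelic quotients. Let $\omega$ be the Weil representation on $\mathcal S(\mathbb A^n)$ in which upper unipotent matrices act by $\psi(b|x|^2/2)$, with $\psi$ the standard character.

Let $\phi=\otimes\phi_v$, where $\phi_p$ is the indicator function of $\mathbb Z_p^n$. For a cusp form $\Phi$ on $G$, genuine if $n$ is odd, set
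$$\theta_\phi(g,h)=\sum_{x\in\mathbb Q^n}(\omega(g,h)\phi)(x),\qquad \theta_\phi(\Phi)(h)=\int_{[G]}\theta_\phi(g,h)\overline{\Phi(g)}\,dg.$$
We use the Rallis inner product formula for the anisotropic group $H$. See [Ral, KR, Li], and [GQT, §1] for an account covering all $n\ge4$.

**Theorem 3.1.1.** *Cusp forms in orthogonal irreducible subrepresentations have orthogonal lifts in $L^2([H])$.*

*Let $\sigma$ be an irreducible cuspidal representation, and let $\Phi=\otimes\Phi_v\in\sigma$ be a product of unit vectors, spherical at odd primes. Let $L(s,\sigma)$ be the product over odd primes of the standard $L$-factors, twisted by the discriminant character. It has degree $3$ for even $n$ and degree $2$ for odd $n$. Assume that it is holomorphic at $n/2-1$, and that*
$$\mathcal Z_v=\int_{SL_2(\mathbb Q_v)}\langle\omega_v(g)\phi_v,\phi_v\rangle\overline{\langle\sigma_v(g)\Phi_v,\Phi_v\rangle}\,dg$$
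*converges absolutely for $v=2,\infty$. Then, with $c_n$ depending only on $n$,*
$$\|\theta_\phi(\Phi)\|^2=c_n\,L(n/2-1,\sigma)\,\mathcal Z_2\,\mathcal Z_\infty .$$

Set $C_\kappa=\Gamma(\kappa-1)(2\pi)^{-\kappa}$.

**Proposition 3.1.2.** *For $Y\in\mathcal H_\ell$, one has $\|F_Y\|^2\ll\kappa^\varepsilon C_\kappa\|Y\|^2$.*

*Proof.* Let $\mu$ be the largest eigenvalue of the Hermitian form $\|F_Y\|^2$, and let $Y$ be a unit eigenvector for $\mu$. Take
$$\phi_\infty=|x|^\ell Y(\hat x)e^{-\pi|x|^2},\qquad\Phi=\theta_\phi(\cdot,1).$$
Thus $\Phi$ is the adelic cusp form attached to $d_\ell^{1/2}F_Y$.

(i) By strong approximation, there is $c>0$ independent of $\ell$ such that
$$\|\Phi\|^2=c\,d_\ell\,\mu,\qquad\theta_\phi(\Phi)(\rho)=c\,d_\ell\,\mu\,\langle\rho Y,Y\rangle\quad\text{for }\rho\in SO(n).$$
The lift is right invariant under $H(\hat{\mathbb Z})$, and $H(\mathbb Z)$ is finite. Integrating only over the image of $SO(n)\times H(\hat{\mathbb Z})$ in $[H]$, we get $\|\theta_\phi(\Phi)\|^2\gg d_\ell\,\mu^2$ from (2.1.1). It is therefore enough to prove
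$$\|\theta_\phi(\Phi)\|^2\ll\kappa^\varepsilon C_\kappa\|\Phi\|^2.$$

(ii) Decompose $\Phi$ along orthogonal irreducible representations $\sigma$. Each component is spherical at odd primes and is a lowest weight vector of weight $\kappa$ at infinity. It is thus a pure tensor, and we may bound the three factors in Theorem 3.1.1 separately.

The vector $\phi_\infty$ is also a lowest weight vector of weight $\kappa$. Both normalized matrix coefficients have modulus $\cosh(\operatorname{dist}(i,gi)/2)^{-\kappa}$. Hence
$$|\mathcal Z_\infty|\ll\frac{\|\phi_\infty\|^2}{\kappa-1}\ll C_\kappa .$$

The Satake parameters at odd primes have modulus $1$ by Deligne's theorem [Del], applied to the Shimura lift [Shi] when $n$ is odd. For $n\ge5$, this gives $L(n/2-1,\sigma)\ll1$ by absolute convergence. For $n=4$, $L(s,\sigma)$ is the adjoint $L$-function of a newform of weight $\kappa$ and level dividing $4$, with the factor at $2$ removed. The convexity bound then gives $L(1,\sigma)\ll\kappa^\varepsilon$.

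At the prime $2$, the Cartan decomposition gives $\langle\omega_2(g)\phi_2,\phi_2\rangle\ll\|g\|^{-n/2}$, and the set $\{\|g\|=2^j\}$ has measure $O(4^j)$. Hence $\mathcal Z_2\ll1$ for $n\ge5$. For $n=4$, the representation $\sigma_2$ comes from a holomorphic newform, so it is tempered. The vector $\Phi_2$ is fixed by an open subgroup independent of $\ell$. By [CHH], its matrix coefficient is $O(\|g\|^{-1/2})$, and again $\mathcal Z_2\ll1$. ∎

### 3.2. Fourier coefficients

**Corollary 3.2.1.** *For $Q\ge1$ and $Y\in\mathcal H_\ell$, one has*
$$\sum_{m\le Q}m^{1-n/2}|(Y,v_m)|^2\ll\kappa^\varepsilon(1+Q/\kappa)\|Y\|^2, \tag{3.2.1}$$
$$\sum_{m\le Q}\|v_m\|^2\ll Q^{n/2+\varepsilon}. \tag{3.2.2}$$

*Proof.* Let $y_0=\kappa/(20Q)$. For $m\le Q$ one has $2\pi my_0\le(\kappa-1)/2$, and so
$$\int_{y_0}^\infty y^{\kappa-2}e^{-2\pi my}dy\gg C_\kappa m^{1-\kappa}.$$
Now (3.2.1) follows from Parseval's identity, Lemma 2.2.1 (i) and Proposition 3.1.2.

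The space of cusp forms has dimension $O(\kappa)$. Hence the $v_m$ with $m\le Q$ span a space of dimension $O(\min(Q,\kappa))$. Summing (3.2.1) over an orthonormal basis of this space gives (3.2.2) when $\ell\le Q^n$.

Let $\ell>Q^n$. If $|k|^2=|k'|^2=m$ and $k\ne\pm k'$, their angle $\alpha$ satisfies $\sin\alpha\ge1/m$. The usual bound for Gegenbauer polynomials [Sze, §7.33] gives
$$(e_\ell(\hat k),e_\ell(\hat k'))\ll(\ell\sin\alpha)^{1-n/2}\le Q^{1-n}.$$
Thus $\|v_m\|^2\ll\#\{k:|k|^2=m\}$, and (3.2.2) follows again. ∎

### 3.3. Mean values on the critical line

Set $W_\ell(t)=\|Z_\ell(n/2+it)\|^2$. This is an even function of $t$.

**Theorem 3.3.1.** *Let $T\ge1$. For any interval $J\subset[-2T,2T]$, one has*
$$\int_JW_\ell(t)\,dt\ll(\ell T)^\varepsilon\,(|J|+1+T/\ell).$$

*Proof.* Set $a=\kappa/2$. Fix $\tau_0\ge0$, and set $U=|a+i\tau_0|/a\asymp1+\tau_0/\ell$. By covering $J$ with intervals of bounded overlap, it is enough to show
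$$\int_{|\tau-\tau_0|\le U}W_\ell(2\tau)\,d\tau\ll\kappa^\varepsilon U\log^2(2U). \tag{3.3.1}$$

(i) Let $\vartheta=\pi/2-\arg(a+i\tau_0)$, so that $\sin\vartheta=1/U$. Set $z(u)=e^{u+i\vartheta}$ and $\Psi(u)=(\operatorname{Im}z(u))^a\,\Theta(z(u))$. Termwise integration and analytic continuation give
$$\Big\|\int_{\mathbb R}\Psi(u)e^{-i\tau u}du\Big\|^2=A(\tau)W_\ell(2\tau),\qquad A(\tau)=(\pi U)^{-\kappa}|\Gamma(a+i\tau)|^2e^{(\pi-2\vartheta)\tau}.$$
For $w=a+i\tau$, Stirling's formula gives $|\Gamma(w)|^2\asymp|w|^{2a-1}e^{-2a-2\tau\arg w}$. The function
$$2a\log|w|-2\tau\arg w+(\pi-2\vartheta)\tau$$
has derivative $2\arg(a+i\tau_0)-2\arg w$. This is $O(1/(aU))$ for $|\tau-\tau_0|\le U$. On that interval we thus have
$$A(\tau)\asymp A:=\frac{(a/\pi e)^\kappa}{aU}\asymp\frac{\kappa^{1/2}C_\kappa}U.$$

Since the $v_m$ are real, the transformation law of $\Theta$ gives $\Psi(-u)=c\,\overline{\Psi(u)}$ with $|c|=1$. We may therefore restrict the integral to $u\ge0$. Denote by $I_1(\tau)$ its part over $[0,\log U]$, and by $I_2(\tau)$ the rest.

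(ii) Set
$$\Xi(u)=U\int_{[u,u+1/U]\cap[0,\log U]}\Psi(u')e^{-i\tau_0u'}du'.$$
This is an integral with respect to $ds$ over an arc of length at most $1$. Pair it with a unit vector $Y$, and apply the Cauchy–Schwarz inequality, Lemma 2.2.1 (ii) and Proposition 3.1.2. We obtain
$$\|\Xi(u)\|^2\ll\kappa^{1/2+\varepsilon}C_\kappa\operatorname{ht}(z(u)).$$
For $|\tau-\tau_0|\le U$, the Fourier transform of $\Xi$ at $\tau-\tau_0$ is $I_1(\tau)$ times a factor of modulus $\asymp1$. Plancherel's formula and Lemma 2.2.2 give
$$\int_{|\tau-\tau_0|\le U}\|I_1(\tau)\|^2d\tau\ll\int\|\Xi\|^2du\ll\kappa^\varepsilon AU\log^2(2U).$$

(iii) The range $u\ge\log U$ is the range $y\ge1$. Hence $I_2(\tau)=\pi^{-a}\sum_m m^{-n/4}\gamma_mv_m$, where, up to a factor of modulus one,
$$\gamma_m=\int_{\pi m}^\infty v^{a-1}e^{-v}e^{i(v\cot\vartheta-\tau\log v)}dv.$$
We claim that
$$\gamma_m\ll(a/e)^a(aU)^{-1/2},\quad\text{with an additional factor }e^{-m}\text{ if }m>\kappa. \tag{3.3.2}$$
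Note that $v^ae^{-v}\le(a/e)^ae^{-v/2}$ for $v\ge\pi\kappa$. For $U\le2$, the claim follows by taking absolute values.

Let $U>2$. The integral of $v^{-1/2}e^{i(v-\tau\log v)}$ over any interval of $(0,\infty)$ is bounded uniformly in $\tau$. This is trivial on $(0,1]$. On $[1,\infty)$, use the second derivative test for $\tau/2\le v\le2\tau$ and the first derivative test elsewhere. By scaling, the integral of $v^{-1/2}e^{i(v\cot\vartheta-\tau\log v)}$ over any interval is $O(U^{-1/2})$. The function $v^{a-1/2}e^{-v}$ is unimodal, with maximum $O((a/e)^aa^{-1/2})$. Partial integration now gives (3.3.2).

Apply the dual form of (3.2.1) to the terms with $m\le\kappa$, and the trivial bound $\|v_m\|\ll m^{n/2}$ to the others. We get
$$\|I_2(\tau)\|^2\ll\kappa^\varepsilon A\sum_{m\le\kappa}m^{-1}\ll\kappa^\varepsilon A.$$
Together with (i) and (ii), this proves (3.3.1). ∎

## 4. Spectrum of the boundary

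We now cut $\Sigma$ into pieces according to the distance from the origin, and estimate the transform of each piece against $W_\ell$.

### 4.1. Bumps

A *bump of width* $\eta\le1$ is a function $b\colon\mathbb R\to[0,C]$ with Lipschitz constant at most $C/\eta$ and support in an interval $[s_0,s_0+C\eta]$. Here $C$ depends only on $D$, and is enlarged a bounded number of times below. We call $b$ *regular* if $|\nabla h|\ge\eta$ wherever $b\circ h\ne0$.

The function $b^*(s)=b(s)(s-s_0)/\eta$ is again a bump of width $\eta$, and it is regular if $b$ is.

**Lemma 4.1.1.** *Let $\eta_0\le\eta_1\le1$. A bump $b$ of width $\eta_1$ is a sum of $O(\eta_0^{-\varepsilon})$ bumps, each of which either has width $\eta_0$ or is regular of some width $\eta\ge\eta_0$.*

*Proof.* Set $c_\eta=\max(0,1-\operatorname{dist}(\cdot,E_\eta)/\eta)$. It increases with $\eta$ and equals $1$ on $E_\eta$. Let $\eta'$ be the largest number $2^j\eta_0$ not exceeding $\eta_1$. Write
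$$b=b\,c_{\eta_0}+\sum_{\eta=2^j\eta_0<\eta'}b\,(c_{2\eta}-c_\eta)+b\,(1-c_{\eta'}),$$
where $j\ge0$. Multiply the terms by piecewise linear partitions of unity of mesh $\eta_0$, $\eta$ and $\eta'$, respectively. By Theorem 2.3.1, only $O(\eta_0^{-\varepsilon})$ of the products are nonzero. ∎

Let $\varpi\colon\Sigma\to S$ be the radial projection. Its signed Jacobian $j$ is a constant multiple of $(x\cdot\mathbf n)|x|^{-n}$, where $\mathbf n$ is the outer normal. Fix a sign, and set $\Sigma_\pm=\{\pm j>0\}$. For a bump $b$, define functions on $S$ by
$$u_b(r)(\xi)=\sum_{\substack{x\in\Sigma_\pm,\ \hat x=\xi\\|x|\ge r}}b(h(x)),\qquad G_b(t)(\xi)=\sum_{x\in\Sigma_\pm,\ \hat x=\xi}b(h(x))\,|x|^{n/2+it}.$$
Then $u_b(r)$ is nonnegative and nonincreasing in $r$, and
$$\int_0^\infty u_b(r)\,r^{s}\,\frac{dr}r=\frac{G_b(t)}s\qquad\text{for }s=n/2+it. \tag{4.1.1}$$

### 4.2. Angular frequencies

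**Lemma 4.2.1.** *The function $\#\varpi^{-1}(\xi)$ belongs to $L^q(S)$ for all $q<\infty$. In particular, $u_b(r)$ and $G_b(t)$ are bounded in $L^q(S)$, uniformly in $b$, $r$ and $t$.*

*Proof.* Let $p$ be a smooth defining function of $\Sigma$, and fix $k\ge1$. Suppose that $p$ has at least $Q$ zeros on the ray through $\xi$, with $Q$ large. Then $k+1$ of them lie in an interval of length $O(1/Q)$. By Rolle's theorem, the radial derivative of $p$ is $O(Q^{-k})$ on that interval. Hence $\xi$ lies in the image of a set where $|j|\ll Q^{-k}$. This image has measure $O(Q^{-k})$. ∎

**Lemma 4.2.2.** *Let $b$ be a bump of width $\eta$, and let $L\ge1$.*

(i) *One has $\|\Pi_{[L]}G_b(t)\|^2\ll L^{-1/4}\big((1+|t|)/\eta\big)^{1/2}$.*

(ii) *If $b$ is regular and $t\ne0$, then $\|\Pi_{[L]}G_b(t)\|^2\ll(L/\eta)^{1+\varepsilon}\,|t|^{-1}$.*

*Proof.* Write $G=G_b(t)$.

(i) Insert in the sum defining $G$ a cutoff with Lipschitz constant $O(L^{1/2})$, which vanishes for $|j|\le L^{-1/2}$ and equals $1$ for $|j|\ge2L^{-1/2}$. This changes $G$ by $O(L^{-1/2})$ in $L^1$. Since $|j|\,\|(d\varpi)^{-1}\|$ is bounded, the gradient of the new function has $L^1$-norm $O(|t|+1/\eta+L^{1/2})$. By (2.1.2),
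$$\|G-K_LG\|_1\ll L^{-1/2}(1+|t|)/\eta.$$
We conclude by the inequality $\|f\|_2^2\le\|f\|_1^{1/2}\|f\|_3^{3/2}$ and Lemma 4.2.1.

(ii) Set $f=K_L\overline G$. By (2.1.2) and Lemma 4.2.1, $f\ll L^\varepsilon$ and $\nabla f\ll L^{1+\varepsilon}$. One has
$$\|\Pi_{[L]}G\|^2\ll(G,f)=\int_\Sigma e^{ith}\,b(h)\,(f\circ\varpi)\,e^{nh/2}\max(\pm j,0)\,dS.$$
The amplitude is Lipschitz and supported in $\{|\nabla h|\ge\eta\}$. Integrate by parts once with the vector field $V=\nabla h/|\nabla h|^2$. The derivative of the amplitude along $V$ is $O(L^{1+\varepsilon}/\eta)$, because $|V|\le1/\eta$ and $V(b\circ h)=b'(h)$. The integral of $|\operatorname{div}V|$ over the support is $O(\eta^{-1-\varepsilon})$, by Lemma 2.3.2. ∎

### 4.3. Dyadic blocks

For $T,L\in\{1,2,4,\dots\}$, set
$$B_b(T,L)=\sum_{L\le\ell<2L}\ \int_{T\le1+|t|<2T}\|\Pi_\ell G_b(t)\|^2\,W_\ell(t)\,dt.$$

**Proposition 4.3.1.** *For any bump $b$, of any width $\eta$, one has $B_b(T,L)\ll(TL)^\varepsilon T$. If $L\ge(T/\eta)^4$, this holds with an additional factor $L^{-1/8}$.*

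*Proof.* (i) Let $1\le U\le\min(T,1/\eta)$. Cut the range of $t$ into $O(T/U)$ intervals $J$ of length $\asymp U$. The function $g=e^{-its_0}\Pi_\ell G_b(t)$ satisfies $\|g'\|=\eta\|\Pi_\ell G_{b^*}(t)\|$, and
$$\sup_J\|g\|^2\ll U^{-1}\int_J\|g\|^2+U\int_J\|g'\|^2.$$
Apply Theorem 3.3.1 on each $J$, and then sum over $\ell$ and $J$. This gives
$$B_b(T,L)\ll(TL)^\varepsilon\,T\Big(1+\frac T{LU}\Big)\sup_{T\le1+|t|<2T}\big(\|\Pi_{[L]}G_b(t)\|^2+\|\Pi_{[L]}G_{b^*}(t)\|^2\big). \tag{4.3.1}$$

(ii) If $\eta\le L/T$, take $U=\max(1,T/L)$. The first assertion follows from Lemma 4.2.1, and the second from Lemma 4.2.2 (i).

(iii) Let $\eta>L/T$. Then $T\ge2$ and $|t|\asymp T$. Apply Lemma 4.1.1 with $\eta_0=L/T$. Since $B_b^{1/2}$ is subadditive in $b$, step (ii) reduces us to the case where $b$ is regular. Take $U=1/\eta$ in (4.3.1). The factor $1+T\eta/L$ is then cancelled by Lemma 4.2.2 (ii). ∎

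## 5. Rotational mean

Let $g(v)$ be the measure of $\{\xi\in S:\sqrt v\,\xi\in D\}$, so that
$$M(\lambda)=\sum_{k\in\mathbb Z^n}g(|k|^2/\lambda^2).$$
The function $g$ is constant near $0$, and $-dg$ is the image of $j\,dS$ under $x\mapsto|x|^2$.

### 5.1. Upper bound

**Proposition 5.1.1.** *For $\lambda\ge2$, one has*
$$M(\lambda)-\lambda^n\operatorname{vol}D\ll\lambda^{n-2-\nu}+\lambda^{(n-\nu)/2}\log\lambda.$$

*Proof.* (i) Since $g$ has bounded variation, the left side is an integral of remainders of balls of radius $\asymp\lambda$ against a fixed finite measure. These remainders are $O(\lambda^{n-2})$ for $n\ge5$, and $O(\lambda^2\log\lambda)$ for $n=4$ [Wal]. This settles the case $\nu=0$.

(ii) Let $\nu\ge1$. Then $g$ is continuous. Extend $g(v)e^{\pi v}$ smoothly to $v<0$, with compact support, and write the extension as $\int\hat g(\alpha)e^{\pi i\alpha v}d\alpha$. Stationary phase on $\Sigma$ in $\nu$ variables gives
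$$\hat g(\alpha)\ll(1+|\alpha|)^{-1-\nu/2}.$$
With $z=(\alpha+i)/\lambda^2$ and $\theta(z)=\sum_{m\in\mathbb Z}e^{\pi im^2z}$, one has
$$M(\lambda)-\lambda^n\operatorname{vol}D=\int\hat g(\alpha)\big(\theta(z)^n-(i/z)^{n/2}\big)\,d\alpha.$$

For $|\alpha|\le\lambda$, the inversion formula for $\theta$ bounds the bracket by $O(|z|^{-n/2}e^{-\pi\lambda^2/(1+\alpha^2)})$. This range contributes $O(\lambda^{(n-\nu)/2})$. So does the term $(i/z)^{n/2}$ on the range $|\alpha|>\lambda$.

For $|\alpha|>\lambda$, use the bound $|\theta(z)|^n\ll\lambda^{n/2}\operatorname{ht}(z)^{n/4}$, which follows from the $\Gamma_\theta$-invariance of $y|\theta|^4$. The points of height less than $2$ contribute $O(\lambda^{(n-\nu)/2})$. At any other point, there are $p\ne0$ and $1\le q\le\lambda$ such that
$$\operatorname{ht}(z)=\frac{\lambda^2q^{-2}}{1+(\alpha-\lambda^2p/q)^2},\qquad|\alpha|\asymp\lambda^2|p|/q.$$
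These points contribute at most a constant times
$$\lambda^n\sum_{q\le\lambda}\sum_{p\ne0}q^{-n/2}\Big(\frac{\lambda^2|p|}q\Big)^{-1-\nu/2}\ll\lambda^{n-2-\nu}\sum_{q\le\lambda}q^{1-(n-\nu)/2},$$
which satisfies the stated bound. ∎

### 5.2. Lower bound

Let $0\le\nu<n/2$, and denote by $x''$ the last $\nu$ coordinates of $x$. The ellipsoid $D_\nu=\{|x|^2+|x''|^2\le1\}$ has invariant $\nu$.

**Proposition 5.2.1.** *For $D=D_\nu$, one has $M(\lambda)-\lambda^n\operatorname{vol}D\ne o(\lambda^{n-2-\nu})$.*

*Proof.* Let $s=\beta+2i$ with $\beta\downarrow0$, and set
$$\mathcal L=\pi s\int_0^\infty e^{-\pi sv}M(\sqrt v)\,dv.$$
If the assertion fails, then $\mathcal L=o(\beta^{-(n-\nu)/2})$.

On the other hand, since $|k|^2$ is an integer,
$$\mathcal L=\sum_{k\in\mathbb Z^n}e^{-\pi\beta|k|^2}f(s|k|^2),\qquad f(w)=\int_Se^{-\pi w|\xi''|^2}d\xi.$$
For $\nu=0$ one has $f=1$. For $\nu>0$, the variable $|\xi''|^2$ follows the beta law with parameters $\nu/2<(n-\nu)/2$. In both cases $f(w)\sim c\,w^{-\nu/2}$ as $w\to\infty$ with $\operatorname{Re}w\ge0$, for some $c>0$. Hence $|\mathcal L|\asymp\beta^{-(n-\nu)/2}$, a contradiction. ∎

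## 6. Square-root cancellation

We can now prove the theorem of §1.3. For a bump $b$ and a sign, set
$$N_b(\lambda,\rho)=\sum_{k\ne0}u_b(|k|/\lambda)(\rho^{-1}\hat k),\qquad M_b=\int N_b\,d\rho,\qquad X_b=N_b-M_b.$$
Both $N_b$ and $M_b$ are nondecreasing in $\lambda$.

Let $b_0$ be a bump of width $1$ equal to $1$ on $h(\Sigma)$. By Sard's theorem, for almost every $\rho$, all rays through the points $\rho^{-1}k$ are transversal to $\Sigma$. On such a ray, the indicator function $\chi$ of $D$ at a point equals the number of exits beyond that point minus the number of entries beyond it. Hence
$$N-M=X_{b_0}^+-X_{b_0}^-,$$
where the superscript records the sign. The last term is to be replaced by its left limit in $\lambda$, which affects none of the estimates below.

### 6.1. Mellin inversion

Fix a smooth probability density $\varphi$ supported in $[-1,1]$. For $0<\delta\le1$ and a function $f$ of $\lambda$, set
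$$f^\delta(\lambda)=\int f(\lambda e^{\delta v})\varphi(v)\,dv,\qquad\hat\varphi(s)=\int e^{sv}\varphi(v)\,dv.$$
By (2.1.1) and (4.1.1), the component of degree $\ell\ge1$ of $X_b^\delta(\lambda,\rho)$ is
$$\frac1{2\pi}\int_{\mathbb R}\lambda^s\,\hat\varphi(\delta s)\,d_\ell^{1/2}\big(\rho\,\Pi_\ell G_b(t),Z_\ell(s)\big)\frac{dt}s,\qquad s=\frac n2+it. \tag{6.1.1}$$
Indeed, this is Mellin inversion on a line $\operatorname{Re}s>n$. The line can be moved because $\hat\varphi$ decays rapidly and $Z_\ell$ is entire of polynomial growth. The component of degree $0$ vanishes.

**Lemma 6.1.1.** *If $b$ has width $\eta$, then $\int\sup_{\lambda>0}\lambda^{-n}|X_b^\delta(\lambda,\rho)|^2d\rho\ll(\delta\eta)^{-\varepsilon}$.*

*Proof.* Sum (6.1.1) over finitely many $\ell$. Apply the Cauchy–Schwarz inequality in $t$ with the integrable weight $(1+|t|)^{-1-\varepsilon}$, and then integrate over $\rho$ using (2.1.1). The result is at most a constant times
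$$\sum_{T,L}T^{\varepsilon-1}(1+\delta T)^{-2}B_b(T,L).$$
By Proposition 4.3.1, this is $O((\delta\eta)^{-\varepsilon})$. The same bound applies to the full sum, since it converges in $L^2(SO(n))$ for each $\lambda$ and $X_b^\delta$ is continuous in $\lambda$. ∎

### 6.2. Single spheres

The smoothing cannot be removed by monotonicity alone, since $M_b$ may have large jumps. The next lemma deals with them. For $w\in L^2(S)$, set
$$X_m[w](\rho)=\sum_{|k|^2=m}\Big(w(\rho^{-1}\hat k)-\int_Sw\Big).$$

**Lemma 6.2.1.** *For any bump $b$ and any $Q\ge2$, one has*
$$\sum_{m\le Q}\int\sup_{r>0}|X_m[u_b(r)]|^2\,d\rho\ll Q^{n/2+\varepsilon}.$$

*Proof.* By (2.1.1) and (3.2.2),
$$\sum_{m\le Q}\int|X_m[w]|^2d\rho\ll Q^{n/2+\varepsilon}\|w\|^2. \tag{6.2.1}$$

Among the functions $u_b(r)$ and their one-sided limits, choose a chain $0=w_0\le\dots\le w_P=u_b(0+)$ with $P\ll Q^{n/2}$. Choose it so that each $u_b(r)$ either belongs to the chain or lies between two consecutive members whose integrals differ by at most $Q^{-n/2}$. A sphere $|k|^2=m\le Q$ has $O(Q^{n/2})$ lattice points. Hence
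$$\sup_r|X_m[u_b(r)]|\le\max_i|X_m[w_i]|+O(1).$$

Each $w_i$ is a sum of $O(\log Q)$ increments of the chain over dyadic intervals of indices. The increments of one dyadic generation are nonnegative with sum at most $w_P$. The sum of their squared norms is thus at most $\|w_P\|^2\ll1$. We conclude by the Cauchy–Schwarz inequality and (6.2.1). ∎

### 6.3. Maximal estimate

**Theorem 6.3.1.** *For $\Lambda\ge1$, one has $\int\sup_{\Lambda\le\lambda\le2\Lambda}|N(\lambda,\rho)-M(\lambda)|^2d\rho\ll\Lambda^{n+\varepsilon}$.*

*Proof.* We may assume that $\Lambda$ is large. Apply Lemma 4.1.1 to $b_0$, with $\eta_0=\Lambda^{-3}$. It is enough to prove the estimate for $X_b$, where $b$ is one of the resulting $O(\Lambda^\varepsilon)$ bumps. Set $\delta=\Lambda^{-n-6}$. By Lemma 6.1.1, the estimate holds for $X_b^\delta$.

(i) Suppose that $b$ is regular, of width $\eta\ge\Lambda^{-3}$. Cover $\{|\nabla h|\ge\eta\}$ by $O(\eta^{1-n})$ balls whose radius is a small multiple of $\eta$. In each of them, a set $\{|h-s|\le2\delta\}$ has area $O(\eta^{n-3}\delta)$. Hence
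$$M_b(\lambda e^{2\delta})-M_b(\lambda e^{-2\delta})\ll\Lambda^n\delta\eta^{-2}\le1.$$
By monotonicity, $N_b^\delta(\lambda e^{-\delta})\le N_b(\lambda)\le N_b^\delta(\lambda e^\delta)$. It follows that
$$|X_b(\lambda)|\le\max_\pm|X_b^\delta(\lambda e^{\pm\delta})|+O(1).$$

(ii) Suppose that $b$ has width $\Lambda^{-3}$. For some $Q\asymp\Lambda^2$ and all $\lambda\le3\Lambda$, one has
$$X_b(\lambda)=\sum_{m\le Q}X_m[u_b(\sqrt m/\lambda)].$$
As a function of $\log\lambda$, the $m$-th term is locally constant outside an interval of length $O(\Lambda^{-3})$ containing $\frac12\log m-s_0$. These intervals are at mutual distance $\gg\Lambda^{-2}$. An interval of length $2\delta$ therefore meets at most one of them, and
$$|X_b(\lambda)-X_b^\delta(\lambda)|\le2\max_{m\le Q}\sup_r|X_m[u_b(r)]|.$$
We conclude by Lemma 6.2.1. ∎

Summing over $\Lambda=1,2,4,\dots$ gives part (i) of the theorem.

### 6.4. Mean square

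*Proof of part* (ii). Let $\tilde\chi(t)=\int_0^\infty\chi(r\,\cdot)\,r^{n/2+it}dr/r$. Define $\tilde B(T,L)$ as $B_b(T,L)$, with $\tilde\chi$ in place of $G_b$. We first show
$$\tilde B(T,L)\ll(TL)^\varepsilon(T+L)^{-1}. \tag{6.4.1}$$
For $L\le T$, this follows from (4.1.1) and Proposition 4.3.1. For $L>T$, argue as for (4.3.1), with intervals of length $1$. This gives
$$\tilde B(T,L)\ll(TL)^\varepsilon\int\big(\|\Pi_{[L]}\tilde\chi\|^2+\|\Pi_{[L]}\tilde\chi'\|^2\big)dt\ll(TL)^\varepsilon\|\Pi_{[L]}\chi\|^2_{L^2(\mathbb R^n)}.$$
Here we used Plancherel's formula and the fact that $\Pi_{[L]}\chi$ is supported in a fixed annulus. Since $D$ has finite perimeter, the last squared norm is $\ll\|\chi-K_L\chi\|_1\ll1/L$. This proves (6.4.1).

Let $P=\Lambda^{1-\varepsilon}$, and set
$$f(x)=\int(K_P\chi)(e^{-v/P}x)\,\varphi(v)\,dv.$$
This function is constant near $0$, is supported in a fixed ball, and satisfies $\partial^\alpha f\ll_\alpha P^{|\alpha|}$. By Poisson summation,
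$$\sum_kf(\rho^{-1}k/\lambda)=\lambda^n\int f+O(1)\qquad\text{for }\Lambda\le\lambda\le2\Lambda,$$
uniformly in $\rho$. We may therefore replace $\chi$ by $\chi-f$.

This multiplies the $(t,\ell)$-component by
$$1-\hat\varphi(s/P)\,e^{-\ell(\ell+n-2)/P^2}\ll\min\big(1,(1+|t|+\ell)/P\big).$$
Apply Plancherel's formula in $\log\lambda$ to (6.1.1), use (2.1.1), and let $\delta\to0$. The mean square in part (ii) is at most a constant times
$$1+\Lambda^n\sum_{T,L}\min\Big(1,\frac{T+L}P\Big)^2\tilde B(T,L)\ll\Lambda^nP^{-1+\varepsilon},$$
by (6.4.1). ∎

### 6.5. The remainder

By part (i), for almost every $\rho$ one has
$$R(\lambda,\rho)=M(\lambda)-\lambda^n\operatorname{vol}D+O(\lambda^{n/2+\varepsilon}).$$
Parts (iii) and (iv) now follow from Propositions 5.1.1 and 5.2.1, respectively. This completes the proof of the theorem.

**Remark 6.5.1.** The exponent $n-1$ in part (ii) cannot be lowered. Take a centered ellipsoid with distinct axes. Then $\nu=n-1$, and $M(\lambda)-\lambda^n\operatorname{vol}D\ll\lambda^{1/2}\log\lambda$.

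Let $\|\cdot\|_\rho$ be the norm with unit ball $\rho D$. By Poisson summation, $\sum_ke^{-s\|k\|_\rho}$ has modulus $\asymp(\operatorname{Re}s)^{-(n+1)/2}$ as $s$ tends horizontally to a suitable nonzero imaginary point. A smaller exponent in (ii) would contradict this for almost every $\rho$.
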